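\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Bernstein's inequality for Markov chains\\ from a renewal identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Bernstein inequality of Jiang, Sun
and Fan for time-dependent functions of a non-reversible Markov chain on a
general state space. The moment generating function satisfies a scalar renewal
identity. We bound its coefficients by Cauchy--Schwarz and sum a geometric
series. No comparison chain, eigenvalue estimate or discretization is needed,
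and the constant $5$ of the original statement becomes $1$. A further paragraph
proves the companion theorem for reversible chains with a right spectral gap.
\end{abstract}

\section{The theorem}

Let $(X_i)_{i\ge1}$ be a stationary Markov chain on a measurable space, with
invariant law $\pi$ and transition operator $P$. Write $\pi(h)=\int h\,d\pi$.
Inner products and norms are those of the real space $L^2(\pi)$. Let $\Pi h$ be
the constant function $\pi(h)$, and put $Q=P-\Pi$. Let $f_1,\dots,f_n$ be
measurable functions with $|f_i|\le c$ and $\pi(f_i)=0$, where $c>0$, and set
\[
S=\sum_{i=1}^n f_i(X_i),\qquad \sigma_i=\|f_i\|,\qquad
\sigma^2=\frac1n\sum_{i=1}^n\sigma_i^2 .
\]
Fix $\lambda\in[0,1)$. We consider two hypotheses.
\begin{itemize}
\item[(A)] \emph{Absolute gap.} $\|Ph\|\le\lambda\|h\|$ whenever $\pi(h)=0$.
Equivalently, $\|Q\|\le\lambda$.
\item[(B)] \emph{Right gap.} The chain is reversible, $f_1=\dots=f_n$, and
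$\ip{h}{Ph}\le\lambda\|h\|^2$ whenever $\pi(h)=0$.
\end{itemize}

\begin{theorem}
Assume \textup{(A)} or \textup{(B)}.
\begin{enumerate}
\item[\textup{(i)}] If $t\ge0$ and $\lambda e^{ct}<1$, then
\[
\log\E e^{tS}\le\frac{n\sigma^2}{c^2}\,\psi(ct),\qquad\text{where}\quad
\psi(x)=e^x-1-x+\frac{\lambda(e^x-1)^2}{1-\lambda e^x}.
\]
\item[\textup{(ii)}] Fix $K\ge1$ and let
\[
g(t)=\frac{\sigma^2}{c^2}(e^{ct}-1-ct)+\frac{\sigma^2\lambda t^2}{1-\lambda-Kct},
\qquad t\in J=\Big[0,\frac{1-\lambda}{Kc}\Big).
\]
If $\lambda=0$, omit the second term and take $J=[0,\infty)$. Then
$\E e^{tS}\le e^{ng(t)}$ for $t\in J$. For every $\epsilon>0$,
\[
\PP(S\ge n\epsilon)\le e^{-ng^*(\epsilon)},\qquad
g^*(\epsilon):=\sup_{t\in J}\{t\epsilon-g(t)\}
\ge\frac{\epsilon^2/2}{\alpha\sigma^2+\beta c\epsilon},
\]
where $\alpha=\frac{1+\lambda}{1-\lambda}$, and $\beta=\frac{K}{1-\lambda}$ if
$\lambda>0$, $\beta=\frac13$ if $\lambda=0$.
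\end{enumerate}
\end{theorem}

Part (ii) with $K=5$, under (A), is the main theorem of Jiang, Sun and Fan
\cite[Theorem~1]{JSF}.\footnote{Their lower bound on $g^*$ is printed with an
extra factor $n$. This is a misprint: their Lemma~9 gives the form stated here,
with the same convention for $g^*$ at $\lambda=0$.}
Under (B), with $\lambda=\max\{\lambda_r,0\}$ in their notation, it is their
Theorem~2.

\paragraph{Previous proofs.}
The proof in \cite{JSF} builds on work of Lezaud \cite{Lez}; see also Paulin
\cite{Pau}. It starts by comparing $P$ with the Le\'on--Perron operator
$\widehat P=\lambda I+(1-\lambda)\Pi$ \cite{LP,FJS}:
\begin{equation}\label{eq:LP}
\E e^{tS}\le\prod_{i=1}^n\big\|e^{tf_i/2}\,\widehat P\,e^{tf_i/2}\big\| .
\end{equation}
It then discretizes $f_i$ and passes to a finite chain by a growth-rate formula
for the norm. Finally it expands the top eigenvalue in Kato's perturbation
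series, bounds every coefficient, and applies the Moreau--Rockafellar formula.

Neeman, Shi and Ward \cite{NSW} avoid the perturbation series. Under (A), the
bound in (i) is due to them: it is the scalar case of the moment bound in their
matrix Bernstein theorem. They too first prove \eqref{eq:LP}, and then estimate
each norm by linear algebra. This is the simplest earlier route to the full
theorem that I know.

Other elementary or short arguments prove different statements. Wagner
\cite{Wag} treats one function of a finite reversible chain, with an extra
prefactor. Huang and Li \cite{HL} and Zhu \cite{Zhu} treat one function under a
weaker gap assumption, without the sharp variance proxy $\alpha\sigma^2$.
Kachaiev \cite{Kac} gives a short proof of the sharp \emph{Hoeffding}
inequality, again through \eqref{eq:LP}.

\paragraph{What is new.}
The contribution is the proof. Under (A), it needs neither the reduction
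\eqref{eq:LP} nor any estimate of the norms in it. We work with the numbers
$\E e^{t(f_1(X_1)+\dots+f_k(X_k))}$ for the given chain, and show that each pair
of times $j\le k$ costs at most $\sigma_j\sigma_k$ times a weight that is
geometric in $k-j$. Keeping these products until the last line handles
time-dependent functions without symmetrization. The same argument applies to
inhomogeneous chains and shows that $\psi$ cannot be improved
(Section~\ref{sec:more}).

The ingredients have precedents. Healy \cite{Hea} proved expander Chernoff
bounds by a recursion for the constant and mean-zero parts of a vector, closed by
a running maximum; see also \cite{CLLM}. Identity \eqref{eq:renewal} below is an
exact scalar form of that recursion. Rao \cite{Rao} expands $P=\Pi+Q$ to bound
moments. The estimates \eqref{eq:basic} are standard and are used for Markov
chains in \cite{Wag}. For $[0,1]$-valued functions on expanders, Rao and Regev
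\cite{RR} obtained a sharp bound with the function $\psi(x)+x$, in terms of the
mean instead of the variance.

\section{Proof of (i) under an absolute gap}\label{sec:A}

Replacing $f_i$ by $f_i/c$, we assume $c=1$ from now on. Fix $t\ge0$ and put
\[
w_i=e^{tf_i},\qquad b_0=e^t-1-t,\qquad
b_d=(e^t-1)^2\lambda^d e^{(d-1)t}\quad(d\ge1).
\]
If $\lambda e^t<1$, then $\sum_{d\ge0}b_d=\psi(t)$. For $|z|\le1$, the
exponential series gives $e^{tz}\le1+tz+b_0z^2$ and $|e^{tz}-1|\le(e^t-1)|z|$.
Hence
\begin{equation}\label{eq:basic}
\pi(w_i)\le1+b_0\sigma_i^2,\qquad \|w_i-1\|\le(e^t-1)\sigma_i,\qquad
0<w_i\le e^t .
\end{equation}

\paragraph{Step 1: the renewal identity.}
Let $Z_0=1$ and $Z_k=\E\prod_{i\le k}w_i(X_i)$, so that $Z_n=\E e^{tS}$. By the
Markov property, $Z_k=\pi(w_1Pw_2\cdots Pw_k)$, where each operator acts on
everything to its right. Write each $P$ as $\Pi+Q$ and group the terms by the
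position of the last $\Pi$. Since $\Pi$ returns a constant, the expression
factors there:
\begin{equation}\label{eq:renewal}
Z_k=Z_{k-1}\,\pi(w_k)+\sum_{j=1}^{k-1}Z_{j-1}\,\pi(w_jQw_{j+1}\cdots Qw_k).
\end{equation}
The term $j=1$ is the one with no $\Pi$.

\paragraph{Step 2: the coefficients.}
We have $Q1=0$ and $\pi(Qh)=0$ for all $h$. So in $\pi(w_jQ\cdots Qw_k)$ we may
replace the two end factors by $w_j-1$ and $w_k-1$. Between them stand $k-j$
copies of $Q$ and $k-j-1$ multiplications by functions bounded by $e^t$. By
Cauchy--Schwarz and \eqref{eq:basic},
\[
\pi(w_jQw_{j+1}\cdots Qw_k)
\le\|w_j-1\|\,\lambda^{k-j}e^{(k-j-1)t}\,\|w_k-1\|
\le b_{k-j}\,\sigma_j\sigma_k .
\]

\paragraph{Step 3: summation.}
Put $\delta_k=\sum_{j=1}^k b_{k-j}\sigma_j\sigma_k\ge0$. Since all $Z_j$ are
positive, \eqref{eq:renewal} gives $Z_k\le(1+\delta_k)\max_{j<k}Z_j$. By
induction, $Z_k\le e^{\delta_1+\dots+\delta_k}$. Therefore
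\[
\log Z_n\le\sum_{k=1}^n\delta_k
=\sum_{d=0}^{n-1}b_d\sum_{j=1}^{n-d}\sigma_j\sigma_{j+d}
\le n\sigma^2\sum_{d\ge0}b_d ,
\]
again by Cauchy--Schwarz. This is (i).\qed

\section{Proof that (i) implies (ii)}\label{sec:ii}

Let $0\le t<1-\lambda$. Comparing power series gives
$e^t\le(1+t/2)/(1-t/2)$. Hence $(1-t/2)(e^t-1)\le t$ and
\[
(1-t/2)^2(1-\lambda e^t)\ge(1-t/2)^2-\lambda(1-t^2/4)\ge1-\lambda-t>0 .
\]
So $\lambda e^t<1$ and $(e^t-1)^2/(1-\lambda e^t)\le t^2/(1-\lambda-t)$. Thus
$\sigma^2\psi\le g$ on $J$; for $\lambda=0$ the two functions are equal. Now (i)
gives $\E e^{tS}\le e^{ng(t)}$ on $J$, and Markov's inequality gives
$\PP(S\ge n\epsilon)\le e^{-ng^*(\epsilon)}$.

It remains to bound $g^*$. For $0\le t<3$, power series also give
$e^t-1-t\le t^2/(2(1-t/3))$. Since $\beta\ge1/3$, for $0\le t<1/\beta$ we have
$t\in J$ and
\[
g(t)\le\Big(\frac12+\frac{\lambda}{1-\lambda}\Big)\frac{\sigma^2t^2}{1-\beta t}
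=\frac{\alpha\sigma^2t^2}{2(1-\beta t)} .
\]
If $\sigma>0$, take $t=\epsilon/(\alpha\sigma^2+\beta\epsilon)$. The right side
is then $t\epsilon/2$, so $g^*(\epsilon)\ge t\epsilon/2$, as claimed. If
$\sigma=0$, then $g=0$ and $g^*(\epsilon)\ge\epsilon/\beta$.\qed

\medskip
This completes the proof of \cite[Theorem~1]{JSF}.

\section{Proof of (i) under a right gap}\label{sec:B}

Under (B) the norm of $Q$ may be $1$, so we estimate a quadratic form instead,
in the spirit of \cite{LP,Wag}. Let $t\ge0$ with $\lambda e^t<1$, and put
\[
w=e^{tf_1},\qquad u=\sqrt w,\qquad Th=uP(uh),\qquad \rho=1+\sigma^2\psi(t).
\]
Then $\E e^{tS}=\ip{u}{T^{n-1}u}$ and $\|u\|^2=\pi(w)\le\rho$. It suffices to
prove $\|T\|\le\rho$, for then $\E e^{tS}\le\rho^n\le e^{n\sigma^2\psi(t)}$. The
operator $T$ is self-adjoint, and $|\ip{h}{Th}|\le\ip{|h|}{T|h|}$ because $P$ is
a Markov operator. So we need only show $\ip{h}{Th}\le\rho$ when $\|h\|=1$.

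Write $uh=a+v$ with $a$ constant and $\pi(v)=0$. By (B),
\[
\ip{h}{Th}=a^2+\ip{v}{Pv}\le N,\qquad\text{where}\quad
N:=a^2+\lambda\|v\|^2=\ip{h}{u(a+\lambda v)} .
\]
Apply Cauchy--Schwarz, then \eqref{eq:basic} and the inequality
$2xy\le x^2/\theta+\theta y^2$ with $\theta=1-\lambda e^t$:
\begin{align*}
N^2\le\pi\big(w(a+\lambda v)^2\big)
&=a^2\pi(w)+2\lambda a\ip{w-1}{v}+\lambda^2\pi(wv^2)\\
&\le a^2\Big(\pi(w)+\frac{\lambda\|w-1\|^2}{\theta}\Big)
 +\lambda(\theta+\lambda e^t)\|v\|^2\\
&\le\rho a^2+\lambda\|v\|^2\le\rho N .
\end{align*}
Hence $N\le\rho$.\qed

\medskip
With Section~\ref{sec:ii}, this proves \cite[Theorem~2]{JSF} and completes the
proof of the Theorem.

\section{Two by-products}\label{sec:more}

Nothing in this section is needed above. We keep $c=1$.

\paragraph{Inhomogeneous chains.}
Let $X_1,\dots,X_n$ be any Markov chain, not necessarily stationary or
homogeneous, with marginal laws $\pi_i$. Suppose $|f_i|\le1$ and $\pi_i(f_i)=0$,
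and put $\sigma_i^2=\pi_i(f_i^2)$. Define $Q_i:L^2(\pi_{i+1})\to L^2(\pi_i)$ by
\[
Q_ih(x)=\E[h(X_{i+1})\mid X_i=x]-\pi_{i+1}(h).
\]
Its norm $\lambda_i$ is the maximal correlation of $X_i$ and $X_{i+1}$. We still
have $Q_i1=0$ and $\pi_i(Q_ih)=0$, and \eqref{eq:renewal} holds with
coefficients $\pi_k(w_k)$ and $\pi_j(w_jQ_jw_{j+1}\cdots Q_{k-1}w_k)$. Steps 2
and 3 therefore give, for every $t\ge0$,
\[
\log\E e^{tS}\le(e^t-1-t)\sum_k\sigma_k^2
+(e^t-1)^2\sum_{j<k}\lambda_j\cdots\lambda_{k-1}\,e^{(k-j-1)t}\,\sigma_j\sigma_k .
\]
In particular, (i) and (ii) hold whenever all $\lambda_i\le\lambda$.

\paragraph{Sharpness.}
Every estimate in Section~\ref{sec:A} is asymptotically exact for visits of the
chain $\widehat P$ to a rare state. This is the type of example used in
\cite{LP,RR}.

\begin{proposition}
Fix $\lambda\in[0,1)$ and $t>0$. Under either \textup{(A)} or \textup{(B)}, the
supremum of $(n\sigma^2)^{-1}\log\E e^{tS}$ over all $n$, all chains and all
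functions with $\sigma>0$ equals $\psi(t)$ if $\lambda e^t<1$, and is infinite
otherwise.
\end{proposition}

\begin{proof}
The upper bound is (i). For the lower bound take the states $\{0,1\}$, with
$\pi(\{1\})=p$, $P=\lambda I+(1-\lambda)\Pi$ and $f_i(x)=f(x)=x-p$. Both (A) and
(B) hold, $\sigma^2=p(1-p)$, and $Qh=\lambda(h(1)-h(0))f$. Put $w=e^{tf}$, and
let $p\to0$ with $n$ fixed. Then $\pi(w)=1+pb_0+O(p^2)$. The coefficient in
\eqref{eq:renewal} with $k-j=d\ge1$ equals
\[
p(1-p)\,\lambda^d\,\big(w(1)-w(0)\big)^2\big((1-p)w(1)+pw(0)\big)^{d-1}
=pb_d+O(p^2).
\]
So \eqref{eq:renewal} gives $Z_n=1+p\sum_{d=0}^{n-1}(n-d)b_d+O(p^2)$, and
\[
\frac{\log Z_n}{n\sigma^2}\longrightarrow\sum_{d=0}^{n-1}\Big(1-\frac dn\Big)b_d .
\]
As $n\to\infty$, this increases to $\sum_{d\ge0}b_d$, which is $\psi(t)$ if
$\lambda e^t<1$ and infinite otherwise.
\end{proof}

Since $g(t)/\sigma^2-\psi(t)=(K-1)\lambda t^3/(1-\lambda)^2+O(t^4)$ as $t\to0$,
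it follows that for $\lambda>0$ the value $K=1$ is the smallest for which the
bound $\E e^{tS}\le e^{ng(t)}$ always holds.

\end{document}
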